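\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dualramsey}{Dual Ramsey Theorem}

\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\uh}{\upharpoonright}
\newcommand{\DRT}{\mathsf{DRT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dom}{dom}

\title{The coding power of the Dual Ramsey Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dzhafarov, Flood, Solomon and Westrick showed that an effectively $\Delta^0_\alpha$ coloring of the partitions of $\omega$ into $k\geq 3$ blocks can force every homogeneous partition to compute the complete $\Delta^0_\alpha$ oracle $J_\alpha$. We determine, for all $\alpha$ and $k$, exactly which sets can be coded. They are the computable sets for $k=2$, the sets computable from $J_\alpha^{(k-3)}$ for $3\leq k<\omega$, and the hyperarithmetic sets for $k=\omega$.

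For finite $k$, we show that every Baire coloring, however complicated, can be made to depend only on the least elements of the blocks while avoiding a given cone. Hence all coding disappears exactly when solutions may use at least as many colors as the $(k-1)$st Catalan number.

For $k=2$, we show that the theorem for $\Delta^0_n$ colorings is not Weihrauch reducible to $\mathsf{D}^n_2$, answering a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the information that can be forced into the solutions of the Dual Ramsey Theorem. Write $(\omega)^k$ for the space of partitions of $\omega$ with $k$ blocks, and $(p)^k$ for the set of those which are coarser than $p$. All colorings have finitely many colors.

\begin{dualramsey}[\cite{cs}, \cite{pv}]
If $k\leq\omega$ and $c$ is a Borel coloring of $(\omega)^k$, then $c$ is constant on $(p)^k$ for some $p\in(\omega)^\omega$. For finite $k$, it is enough that $c$ be Baire measurable.
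\end{dualramsey}

Such a $p$ is called \emph{homogeneous}. We say that $c$ \emph{encodes} a set $C$ if every homogeneous partition computes $C$. We say that $X$ \emph{avoids $C$ over $Z$} if $C\not\leq_T Z\oplus X$.

Carlson and Simpson raised the problem of the effective content of their theorem, and Miller and Solomon \cite{ms} showed that its open case for $k$ blocks implies Ramsey's Theorem for $(k-1)$-tuples. Borel colorings were treated by Dzhafarov, Flood, Solomon and Westrick \cite{dfsw}. For a computable ordinal $\alpha\geq1$, let $J_\alpha$ be $\emptyset^{(\alpha-1)}$ if $\alpha$ is finite and $\emptyset^{(\alpha)}$ otherwise. Their Theorem 1.2 says that for each finite $k\geq3$, some effectively $\Delta^0_\alpha$ coloring of $(\omega)^k$ encodes $J_\alpha$.

Recently Liu and Patey \cite{lp}, improving on \cite{almp}, proved the open case in $\mathsf{ACA}_0$ for each finite $k$, and showed that it does not imply $\mathsf{ACA}_0$ when $k=3$. Their method is preservation of hyperimmunity, which yields cone avoidance by \cite{dghpt}. They also obtained this preservation for arbitrary instances of the Ordered Variable Word theorem.

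\subsection{The sets encoded by Borel colorings}

In Section \ref{sec:exact} we complete the proof of the following optimal form of the coding theorem of \cite{dfsw}.

\begin{thm}\label{thm:exact}
Let $\alpha\geq1$ be a computable ordinal and let $2\leq\ell<\omega$. The sets encoded by effectively $\Delta^0_\alpha$ $\ell$-colorings of $(\omega)^k$ are exactly
\begin{enumerate}
\item the computable sets, if $k=2$;
\item the sets computable from $J_\alpha^{(k-3)}$, if $3\leq k<\omega$;
\item the hyperarithmetic sets, if $k=\omega$.
\end{enumerate}
Arbitrary Borel colorings encode exactly the computable sets if $k=2$, and exactly the hyperarithmetic sets if $3\leq k\leq\omega$.
\end{thm}

The lower bounds use the classical colorings of \cite{j72} and \cite{clote}, so the content of the theorem is in the upper bounds. For $k\leq3$ and fixed $\alpha$, these can also be extracted from \cite{lp}.

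\subsection{Reduction to Ramsey's Theorem}

The colorings used for the lower bounds look only at the least element of each block. Our central result, proved in Sections \ref{sec:words} and \ref{sec:reduction}, is that any coloring can be brought into this form without coding anything. No effectiveness is assumed of the coloring.

\begin{thm}\label{thm:reduction}
Let $2\leq k<\omega$, let $c$ be a Baire measurable coloring of $(\omega)^k$, and let $C\not\leq_T Z$. There is a $p\in(\omega)^\omega$ avoiding $C$ over $Z$ such that for $x\in(p)^k$, the color $c(x)$ depends only on the least elements of the blocks of $x$.
\end{thm}

This lets us measure how robust the coding is. Let $\kappa_0=1$ and $\kappa_n=\sum_{i=1}^n\kappa_{i-1}\kappa_{n-i}$ be the Catalan numbers. Sharpening work of Wang \cite{wang}, Cholak and Patey \cite{cp} found that these are the thresholds for cone avoidance in Ramsey's Theorem when solutions may use several colors. The dual theorem has the same thresholds.

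\begin{thm}\label{thm:catalan}
Let $2\leq k<\omega$ and $d\geq1$. Given a coloring of $(\omega)^k$, call $p\in(\omega)^\omega$ \emph{$d$-thin} if at most $d$ colors occur on $(p)^k$.
\begin{enumerate}
\item If $d\geq\kappa_{k-1}$ and $C\not\leq_TZ$, then every Baire measurable coloring has a $d$-thin partition avoiding $C$ over $Z$.
\item If $d<\kappa_{k-1}$, then there is a clopen coloring all of whose $d$-thin partitions compute $\emptyset'$.
\item The conclusion of \textup{(1)} holds for all $C\not\leq_TZ$ and all $Z$-computable clopen colorings if and only if $d\geq\kappa_{k-2}$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:reduction} alternates between computable and arbitrary instances, as in \cite{wang}. The step from the former to the latter uses ultrafilters which reflect $\Pi^0_1$ properties into a Scott ideal. This is a variant of the partition genericity of Monin and Patey \cite{mp}. The main point is that such ultrafilters form a closed left ideal, so that the Galvin--Glazer method applies to them. For related work on Milliken's tree theorem, see \cite{acdmp}.

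\subsection{Strong reductions for two blocks}

Let $\Delta^0_n$-$\DRT^2_2$ be the problem of finding a homogeneous partition, given a code for a $\Delta^0_n$ $2$-coloring of $(\omega)^2$. Let $\mathsf{D}^n_\ell$ be the problem of finding an infinite homogeneous set for a coloring $f:\omega\to\ell$ given as an $(n-1)$-fold limit. By \cite[Theorem 1.4]{dfsw}, the restriction of $\Delta^0_n$-$\DRT^2_2$ to colorings which depend only on block minima is strongly Weihrauch equivalent to $\mathsf{D}^n_2$. Question 7.4 of that paper asks whether the restriction can be dropped. In Section \ref{sec:two} we show that it cannot.

\begin{thm}\label{thm:weihrauch}
For all $n,m,\ell\geq2$, $\Delta^0_n$-$\DRT^2_2\not\leq_{\mathrm W}\mathsf{D}^m_\ell$. In particular, $\mathsf{D}^n_2<_{\mathrm{sW}}\Delta^0_n$-$\DRT^2_2$.
\end{thm}

Section \ref{sec:open} records two questions that we leave open.

\section{Notation}
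\label{sec:notation}

We follow \cite{dfsw} for partitions. A partition of $s\leq\omega$ with $k\leq\omega$ blocks is a surjection $p:s\to k$ for which the block minima $\mu^p(i)=\min p^{-1}(i)$ increase with $i$. These form the set $(s)^k$, and $(<\omega)^k=\bigcup_{s<\omega}(s)^k$. We write $L(p)$ for the set of block minima. If $x$ has $k<\omega$ blocks, then $x^*=x\uh\mu^x(k-1)$. The coarsenings of $p$ are the partitions $\pi\circ p$. To work \emph{inside} $p\in(\omega)^\omega$ is to replace a coloring $c$ by $\pi\mapsto c(\pi\circ p)$, and the oracle $Z$ by $Z\oplus p$.

Let $A$ be a finite alphabet with $|A|\geq2$. A \emph{variable word} is a string $W$ over $A\cup\{v_0,v_1,\dots\}$ whose variables form an initial segment of $v_0,v_1,\dots$, and in which every occurrence of $v_i$ precedes every occurrence of $v_{i+1}$. A finite variable word may have no variables, while an infinite one must contain all of them. Let $L(W)$ be the set of positions where a variable occurs for the first time. For finite $\tau$, let $[\tau]\subseteq A^{|\tau|}$ be the set of words obtained by substituting letters for the variables.

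A \emph{marked word} of \emph{size} $j\geq1$ and \emph{length} $|w|$ is a pair $(w,F)$ with $w\in A^{<\omega}$, $F\in[\omega]^j$ and $\min F=|w|$. We identify $w$ with $(w,\{|w|\})$. Put
\[
O(W)=\{(w,F): F\subseteq L(W)\text{ and }w\in[W\uh\min F]\},
\]
and let $O_j(W)$ consist of the members of size $j$. For infinite $X$, substitution into the variables of $X$ identifies the set of all marked words with $O(X)$, so we can also work inside $X$.

Suppose $\sigma$ is finite, $|W|\geq|\sigma|$, and $W\uh|\sigma|$ has no variables. Then $\sigma\cdot W$ is the result of \emph{overwriting} $W\uh|\sigma|$ with $\sigma$ and renumbering the variables of $W$. For marked words put
\[
u\cdot(w,F)=(u\cdot w,F)\ \text{ if }|u|\leq|w|,\qquad
(u,E)*(w,F)=(u,E\cup F)\ \text{ if }\max E<\min F.
\]
Each $O(W)$ is closed under these two operations, and
\begin{equation}\label{eq:decomp}
O(\tau\cdot W)=O(\tau)\ \cup\ \big([\tau]\cdot O(W)\big)\ \cup\ \big(O(\tau)*O(W)\big).
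\end{equation}

Variable words describe coarsenings as follows. Let $X\in(\omega)^\omega$ and let $W$ be a variable word over $\{0,\dots,s-1\}$. The partition $X[s,W]$ keeps the first $s$ blocks of $X$ separate. It puts block $s+i$ of $X$ into block $W(i)$ if $W(i)$ is a letter, and into block $s+m$ if $W(i)=v_m$. If $W$ is finite, it is cut off at $\mu^X(s+|W|)$.

\begin{lem}\label{lem:instance}
Let $W$ be infinite and $m\in L(W)$. Let $x$ be a coarsening of $X[s,W]\uh\mu^X(s+m)$ whose block minima are all less than $\mu^X(s)$. Then $x=\pi\circ X[s,w]$ for some $w\in[W\uh m]$, where $\pi(i)=x(\mu^X(i))$ for $i<s$.
\end{lem}

\begin{proof}
Replace each variable by a letter whose block lies in the same block of $x$.
\end{proof}

Our $\Pi^0_1$ classes are subsets of Cantor space, so their projections are again $\Pi^0_1$. We write $P\gg Z$ if $P$ is a $\{0,1\}$-valued diagonally noncomputable function relative to $Z$. Such a $P$ uniformly computes $Z$, and a member of any nonempty $\Pi^0_1(Z)$ class given by an index. By the basis theorems of \cite{js}, such a class has a member $X$ with $(Z\oplus X)'$ uniformly computable from $Z'$, and it has a member avoiding any given $C\not\leq_TZ$ over $Z$. A \emph{Scott ideal} is a Turing ideal which meets every nonempty class that is $\Pi^0_1$ in one of its members. Two computations \emph{conflict} if they give different outputs on the same input.

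\section{Variable words}
\label{sec:words}

\subsection{Heirs}

Let $\M$ be a Scott ideal and $S$ a computable set. An \emph{$\M$-class} is a family of subsets of $S$ which is closed under subsets and is $\Pi^0_1$ in a member of $\M$. Borrowing a term from model theory, we call an ultrafilter $\U$ on $S$ an \emph{heir} if every $\M$-class which meets $\U$ also meets $\U\cap\M$.

\begin{lem}\label{lem:heir}
Every ultrafilter $\U_0$ on the Boolean algebra $\M\cap\mathcal P(S)$ extends to an heir.
\end{lem}

\begin{proof}
Call a set small if it lies in an $\M$-class disjoint from $\U_0$. Suppose that $X\in\U_0$ is covered by sets $Y_i\in\Q_i$, $i<m$, where the $\Q_i$ are such classes. These covers form a nonempty class which is $\Pi^0_1$ in a member of $\M$, so one of them lies in $\M$. One of its pieces is then in $\U_0$, a contradiction. Hence $\U_0$ extends to an ultrafilter with no small member, and this is an heir.
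\end{proof}

\subsection{Colorings of words}

Cone avoidance and control of the jump for the Ordered Variable Word theorem are due to Liu and Patey \cite{lp}. We need a uniform version, so we include a proof. It controls the jump in the manner of \cite{cjs} and, like one of the proofs in \cite{almp}, it rests on the density Carlson--Simpson theorem. For $Y\subseteq A^{<\omega}$, let $\delta_r(Y)=|Y\cap A^r|/|A|^r$.

\begin{thm}[Dodos, Kanellopoulos and Tyros \cite{dkt}]\label{thm:dkt}
If $\limsup_r\delta_r(Y)>0$, then $O_1(W)\subseteq Y$ for some infinite variable word $W$.
\end{thm}

\begin{prop}\label{prop:base}
Let $c:A^{<\omega}\to\ell$ be $Z$-computable. Call an infinite variable word $W$ a solution if $c$ is constant on $O_1(W)$.
\begin{enumerate}
\item If $C\not\leq_TZ$, then some solution avoids $C$ over $Z$.
\item Any $P\gg Z'$ computes a solution $W$ together with $(Z\oplus W)'$, uniformly in $P$, $A$, $\ell$ and an index for $c$.
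\end{enumerate}
\end{prop}

\begin{proof}
Let $\M$ be a Scott ideal containing $Z$, and let $\U$ be a nonprincipal heir on $\omega$. Both will be specified below. Then $\delta=\lim_{r\to\U}\delta_r$ is a finitely additive probability measure. For $E\subseteq A^s$, let $Y/E$ be the set of words $w$ such that $|w|\geq s$ and $u\cdot w\in Y$ for all $u\in E$. Say that a finite variable word $\tau$ \emph{lies in} $Y$ if $O_1(\tau)\cup[\tau]\subseteq Y$. It is \emph{admissible} for $Y$ if in addition $\delta(Y/[\tau])>0$.

\begin{claim}
If $Y\in\M$ and $\delta(Y)>0$, then there is a $Y^*\subseteq Y$ such that
\begin{enumerate}
\item[(a)] every $\tau$ lying in $Y^*$ is admissible for $Y$;
\item[(b)] some $\tau$ lying in $Y^*$ has a variable;
\item[(c)] every $\M$-class containing $Y^*$ contains a set $Y'\subseteq Y$ with $Y'\in\M$ and $\delta(Y')>0$.
\end{enumerate}
\end{claim}

Let $h_r\in L^2(A^\omega)$ be the indicator of $\{z:z\uh r\in Y\}$, and let $h$ be the weak limit of the $h_r$ along $\U$. Fix $s$, and for $|w|\geq s$ let $E_w=\{u\in Y\cap A^s:u\cdot w\in Y\}$. The $\delta$-average of $|E_w|/|A|^s$ is
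\[
|A|^{-s}\sum_{u\in Y\cap A^s}\delta(Y/\{u\})=\lim_{r\to\U}\langle h_s,h_r\rangle=\langle h_s,h\rangle.
\]
So there is an $E\subseteq Y\cap A^s$ with $\delta(Y/E)>0$ and $|E|/|A|^s\geq\langle h_s,h\rangle$. Let $Y^*\cap A^s$ be such an $E$. Then (a) holds. Also $\delta(Y^*)\geq\langle h,h\rangle\geq\delta(Y)^2>0$, so (b) follows from Theorem \ref{thm:dkt}.

For (c), let $\Q$ be the class and fix a rational $0<\varepsilon<\delta(Y^*)$. Consider the sets $R\subseteq\omega$ for which some $Y'\subseteq Y$ in $\Q$ has $\delta_r(Y')\geq\varepsilon$ for all $r\in R$. They form an $\M$-class which meets $\U$. So one such $R$ is in $\U\cap\M$, and it has a witness $Y'\in\M$. This proves the claim.

\smallskip
We build pairs $(\sigma,Y)$, where $\sigma$ is a finite variable word, $Y\in\M$, $\delta(Y)>0$, and the words in $Y$ have length at least $|\sigma|$. Begin with the empty word and a color class. A step either shrinks $Y$, or passes to $(\sigma\cdot\tau,Y/[\tau])$ for an admissible $\tau$. By (a) and (b) we can add a variable infinitely often, so the first coordinates converge to an infinite variable word $W$. By \eqref{eq:decomp} and induction, for each pair $(\sigma,Y)$ in the construction we have $W=\sigma\cdot W'$ with $O_1(W')\subseteq Y$. In particular $W$ is a solution, and arbitrarily long initial segments of $W'$ lie in $Y$.

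For (1), choose $\M$ with $C\notin\M$. Consider a functional $\Phi$ at a pair $(\sigma,Y)$. If $\Phi^{Z\oplus\sigma\cdot\tau}(m)\downarrow\neq C(m)$ for some $m$ and admissible $\tau$, use this $\tau$. Otherwise no two $\tau$ lying in $Y^*$ give conflicting computations $\Phi^{Z\oplus\sigma\cdot\tau}$. By (c), shrink $Y$ to a set $Y'$ with the same property. If $\Phi^{Z\oplus W}$ is total, it is then computable from $Z\oplus Y'$, so it is not $C$.

For (2), the low basis theorem gives $B=\bigoplus_iM_i$ with $M_0=Z$, $M_{i+1}\gg M_0\oplus\dots\oplus M_i$, and $B'$ uniformly computable from $Z'$. Let $\M$ be the Scott ideal generated by the $M_i$. It has a $B$-computable listing $(B_e)$, because $M_{i+1}$ uniformly computes total extensions of the $\{0,1\}$-valued functions partial computable in $M_0\oplus\dots\oplus M_i$. Let $B^1_e=B_e$ and let $B_e^0$ be its complement. The $g\in2^\omega$ such that $\bigcap_{e<m}B_e^{g(e)}$ has an element above $m$ for every $m$ form a nonempty $\Pi^0_1(B')$ class. So $P$ computes one. It describes a nonprincipal ultrafilter on $\M$, which we extend to an heir $\U$.

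For $Y\in\M$ given by a $B$-index, $\delta(Y)>0$ holds if and only if there are a rational $\varepsilon>0$ and an $e$ with $g(e)=1$ such that $\delta_r(Y)\geq\varepsilon$ for all $r\in B_e$. This is $\Sigma^0_1(P)$. Hence $P$ can find the initial color class and can search for admissible words. To decide whether $e\in(Z\oplus W)'$, search for one of the following:
\begin{itemize}
\item an admissible $\tau$ with $\Phi_e^{Z\oplus\sigma\cdot\tau}(e)\downarrow$;
\item a set $Y'\subseteq Y$ in $\M$ with $\delta(Y')>0$ such that this computation converges for no $\tau$ lying in $Y'$.
\end{itemize}
Both conditions are $\Sigma^0_1(P)$, and the search halts by (a) and (c). Take the corresponding step.
\end{proof}

\subsection{Colorings of marked words}

\begin{thm}\label{thm:words}
Let $c$ be an arbitrary coloring of the marked words of size at most $n$, and let $C\not\leq_TZ$. There is an infinite variable word $W$ avoiding $C$ over $Z$ such that for each $j\leq n$, the restriction of $c(w,F)$ to $O_j(W)$ depends only on $F$ and takes at most $\kappa_j$ values.
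\end{thm}

\begin{proof}
We use induction on $n$. Throughout the proof, marked words have size at most $n$, and $O$ is the set of all of them.

\medskip
\noindent{\bf Step 1: computable colorings.} We show that if $j\leq n$, $C\not\leq_TZ_1$, and $f$ is a $Z_1$-computable coloring of the marked words of size $j$, then $f$ takes at most $\kappa_{j-1}$ values on $O_j(W)$ for some infinite $W$ avoiding $C$ over $Z_1$.

For $j=1$ this is Proposition \ref{prop:base}(1). Let $j>1$. Every uniformly $Z_1$-computable sequence of sets has a cohesive set avoiding $C$ over $Z_1$ (see \cite{wang}). So there is an infinite $R$ avoiding $C$ over $Z_1$ such that
\[
f'(w,F)=\lim_{r\in R}f(w,F\cup\{r\})
\]
exists for all $(w,F)$ of size $j-1$. Apply the induction hypothesis to $f'$ inside an $R$-computable variable word $X$ with $L(X)=R$. We get a $W$ avoiding $C$ over $Z_1$, with $L(W)\subseteq R$, such that $I=f'[O_{j-1}(W)]$ has at most $\kappa_{j-1}$ elements. Computably in $Z_1\oplus W$, choose $r_0<r_1<\cdots$ in $L(W)$ so that $f(w,F\cup\{r_i\})\in I$ whenever $(w,F)\in O_{j-1}(W)$ and $F\subseteq\{r_0,\dots,r_{i-1}\}$. Finally, substitute a fixed letter for the variables which do not begin at some $r_i$.

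\medskip
\noindent{\bf Step 2: ultrafilters.} By Step 1 and the cone avoidance basis theorem, there is a countable Scott ideal $\M$ with $Z\in\M$ and $C\notin\M$ in which each coloring has a solution as in Step 1 inside each infinite variable word. Choose infinite variable words $X_m\in\M$ with $O(X_{m+1})\subseteq O(X_m)$ and $\min L(X_m)\geq m$, meeting the following countably many requirements.
\begin{enumerate}
\item[(G1)] Each coloring in $\M$ of the marked words of size $j$ takes at most $\kappa_{j-1}$ values on some $O_j(X_m)$.
\item[(G2)] For each $\M$-class $\Q$ there is an $m$ such that either $O(X_m)\in\Q$, or no infinite $X\in\M$ with $O(X)\subseteq O(X_m)$ has $O(X)\in\Q$.
\end{enumerate}

Let $\Gamma_j$ be the compact space of ultrafilters on $O$ which contain every $O_j(X_m)$. We say that its members have size $j$. By (G1) they have at most $\kappa_{j-1}$ distinct traces on $\M$. For $\V\in\Gamma_1$ and $\U\in\Gamma_j$, define $\V\cdot\U\in\Gamma_j$ by
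\[
Y\in\V\cdot\U\iff\{u:\{o:u\cdot o\in Y\}\in\U\}\in\V.
\]
In the same way define $\U*\U'\in\Gamma_{i+j}$ for $\U\in\Gamma_i$ and $\U'\in\Gamma_j$ with $i+j\leq n$. Both operations are associative and continuous in the left argument, and $\V\cdot(\U*\U')=(\V\cdot\U)*\U'$.

Consider tuples $(\U_1,\dots,\U_t)$ with $\kappa_{j-1}$ entries from $\Gamma_j$ for each $j\leq n$, where $\U_1$ is the one entry from $\Gamma_1$. Call a tuple \emph{good} if every $\M$-class which meets $\bigcap_i\U_i$ contains some $O(X_m)$. The good tuples form a closed set.

\begin{claim}
There is a good tuple.
\end{claim}

Take a tuple $(\U^0_i)$ which realizes all the traces on $\M$. By Lemma \ref{lem:heir} there is an heir on $O^t$ containing every product $\prod_iY_i$ with $Y_i\in\U_i^0\cap\M$. Its projections $\U_i$ have the same traces as the $\U_i^0$. Suppose an $\M$-class $\Q$ meets $\bigcap_i\U_i$. The sets contained in $Y^t$ for some $Y\in\Q$ form an $\M$-class which meets the heir. So one such set lies in both $\M$ and the heir, and its witness $Y$ can be taken in $\M$. This $Y$ is in every $\U_i$, and hence in every member of every $\Gamma_j$. Therefore $Y$ contains some $O(X_m)$, which is then in $\Q$.

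\begin{claim}
If $(\U_i)$ is good and $\V\in\Gamma_1$, then $(\V\cdot\U_i)$ is good.
\end{claim}

Let $\Q$ be an $\M$-class with a member $Y$ belonging to every $\V\cdot\U_i$, and let $m$ be given by (G2). Choose $u\in O_1(X_m)$ such that $\{o:u\cdot o\in Y\}\in\U_i$ for all $i$. The sets $Y'$ of marked words of length at least $|u|$ with $u\cdot Y'\in\Q$ form an $\M$-class which meets $\bigcap_i\U_i$. So $u\cdot O(X_{m'})\in\Q$ for some $m'\geq\max(m,|u|)$. But $u\cdot O(X_{m'})=O(u\cdot X_{m'})$ is a subset of $O(X_m)$, and $u\cdot X_{m'}\in\M$. By (G2), $O(X_m)\in\Q$. This proves the claim.

\smallskip
The first entries of good tuples thus form a nonempty compact subsemigroup of $\Gamma_1$. By Ellis's lemma, some good tuple has an idempotent first entry $\V$. Multiplying by $\V$, we obtain a good tuple $(\U_i)$ with $\U_1=\V$ and $\V\cdot\U_i=\U_i$ for all $i$.

Let $\T$ be the set of all $*$-products of one or more of the $\U_i$ which have size at most $n$. Sorting products by the size of the first factor gives the Catalan recurrence, so $\T$ has at most $\kappa_j$ members of size $j$. Its only member of size $1$ is $\V$, and $\V\cdot\U=\U$ for all $\U\in\T$. Let $\F$ be the filter $\bigcap\T$. It contains every $O(X_m)$, and
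\begin{equation}\label{eq:reflect}
\text{every $\M$-class which meets $\F$ contains some $O(X_m)$.}
\end{equation}

\medskip
\noindent{\bf Step 3: the construction.} A \emph{reservoir} is a function $f$ with finite range and $\dom f\in\F$. It need not belong to $\M$. A variable word $W$ \emph{obeys} $f$ if, on $O(W)$, the value $f(w,F)$ is defined and depends only on $F$. A finite $\tau$ \emph{strongly obeys} $f$ if the same holds on $O(\tau)\cup[\tau]$.

Given a reservoir $f$, let $f^*(o)$ be the list consisting of
\begin{itemize}
\item the value $f(o)$;
\item the limits $\lim_{o'\to\U}f(o*o')$, for all $\U\in\T$ such that the sizes of $o$ and $\U$ add up to at most $n$;
\item if $o$ has size $1$, the limits $\lim_{o'\to\U}f(o\cdot o')$ for all $\U\in\T$.
\end{itemize}
A limit is defined if its argument is defined for $\U$-most $o'$, and $f^*(o)$ is defined if all its entries are. Since $\T$ is closed under $*$ and $\V\cdot\U=\U$, the function $f^*$ is a reservoir.

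Suppose $\tau$ strongly obeys $f^*$. Consider the marked words $o'$ of length at least $|\tau|$ such that
\begin{itemize}
\item $f(u\cdot o')$ is defined for all $u\in[\tau]$ and does not depend on $u$;
\item $f((u,E)*o')$ is defined for all $(u,E)\in O(\tau)$ for which the product has size at most $n$, and for fixed $E$ it does not depend on $u$.
\end{itemize}
For each $\U\in\T$, the finitely many limits involved are attained at $\U$-most $o'$. So these $o'$ form a member of $\F$. Let $f_\tau$ be the reservoir with this domain given by $f_\tau(o')=f(u\cdot o')$ for $u\in[\tau]$. By \eqref{eq:decomp},
\begin{equation}\label{eq:obey}
\text{if $W$ obeys $f_\tau$ and $|W|\geq|\tau|$, then $\tau\cdot W$ obeys $f$.}
\end{equation}

We now build pairs $(\sigma,f)$ in which the members of $\dom f$ have length at least $|\sigma|$. At first $\sigma$ is empty, and $f$ is the restriction of $c$ to those $o$ whose color equals $\lim_\U c$ for some $\U\in\T$ of the same size as $o$. A step passes either to $(\sigma\cdot\tau,f_\tau)$, where $\tau$ strongly obeys $f^*$, or to $(\sigma,(f,e))$, where $e$ is a reservoir and $(f,e)$ is defined on $\dom f\cap\dom e$.

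We can always add a variable. To see this, cut the size $1$ part of $\dom f^*$ down to a member of $\V$ on which $f^*$ is constant, obtaining $Y\in\F$. The sets which contain $O(\tau)\cup[\tau]$ for no $\tau$ with exactly one variable form an $\M$-class containing no $O(X_m)$. By \eqref{eq:reflect}, $Y$ is not in this class, and any $\tau$ witnessing this strongly obeys $f^*$.

So we can make the first coordinates converge to an infinite variable word $W$. By \eqref{eq:obey} and induction, for each pair $(\sigma,f)$ in the construction we have $W=\sigma\cdot W'$ with $W'$ obeying $f$. For the first pair this gives the required properties of $c$.

It remains to handle a functional $\Phi$ at a pair $(\sigma,f)$. If $\Phi^{Z\oplus\sigma\cdot\tau}$ gives a wrong value of $C$ for some $\tau$ strongly obeying $f^*$, use this $\tau$. Otherwise consider the sets $Y$ of marked words of length at least $|\sigma|$ which carry a function $e:Y\to\operatorname{ran}f^*$ such that no two $\tau$ strongly obeying $e$ give conflicting computations $\Phi^{Z\oplus\sigma\cdot\tau}$. They form an $\M$-class containing $\dom f^*$. By \eqref{eq:reflect} it contains some $O(X_m)$, and we may take the witness $e$ in $\M$. Pass to $(\sigma,(f,e))$. Then $W'\uh r$ strongly obeys $e$ for each $r\in L(W')$. If $\Phi^{Z\oplus W}$ is total, it is therefore computable from $Z\oplus X_m\oplus e$, so it is not $C$.
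\end{proof}

\section{The Baire Dual Ramsey Theorem and Ramsey's Theorem}
\label{sec:reduction}

We remove the dependence of the color on one interval between block minima at a time, starting from the last. Fix $j\geq2$ and $n\geq1$. A \emph{marked partition} is a pair $(x,F)$ with $x\in(<\omega)^j$, $1\leq|F|\leq n$ and $\min F=|x|$. Its \emph{pivot} is $\mu^x(j-1)=|x^*|$. It \emph{belongs to} a finite or infinite partition $\rho$ if $F\subseteq L(\rho)\cup\{|\rho|\}$ and $x$ is a coarsening of $\rho\uh|x|$. We say that $\rho$ \emph{reduces} a coloring $f$ \emph{on} an interval $I$ if $f(x,F)$ depends only on $(x^*,F)$ among the marked partitions which belong to $\rho$ and have pivot in $I$.

\begin{lem}\label{lem:step}
Let $c$ be an arbitrary coloring of the marked partitions, and let $C\not\leq_TZ$. Then some $p\in(\omega)^\omega$ avoiding $C$ over $Z$ reduces $c$ on $[1,\infty)$.
\end{lem}

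\begin{proof}
A condition is a triple $(X,t,f)$, where $X\in(\omega)^\omega$ avoids $C$ over $Z$, $0<t\in L(X)$, and $f$ is an arbitrary coloring of the marked partitions. Its \emph{stem} is $X\uh t$. A condition $(X',t',f')$ extends it if
\begin{itemize}
\item $X'$ is a coarsening of $X$ extending $X\uh t$, and $t'\geq t$;
\item $f$ is a function of $f'$;
\item $X'$ reduces $f$ on $[t,t')$.
\end{itemize}
We build a sequence of successive extensions, starting from $(\mathrm{id},1,c)$, whose stems converge to some $p\in(\omega)^\omega$. Then $p$ coarsens every $X$ in the sequence, so a marked partition belonging to $p$ belongs to every $X$. It follows that $p$ reduces $f$ on $[t,\infty)$ for every $(X,t,f)$ in the sequence.

Fix a condition $(X,t,f)$, where $f$ has $\ell$ colors. Put $K=\kappa_1+\dots+\kappa_n$ and $N=\ell^{2K+1}$. A \emph{candidate} is a finite partition $\tau$ extending the stem such that $|\tau|\in L(X)$ and $\tau$ coarsens $X\uh|\tau|$. A set $U$ of candidates is \emph{large} if every $N$-coloring of the marked partitions is reduced on $[t,\infty)$ by some member of $U$. By compactness, a large set has a finite large subset.

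\begin{claim}
If $U$ is large, then the stem of some extension of $(X,t,f)$ extends a member of $U$.
\end{claim}

Assume $U$ is finite, and choose $s\geq2$ such that $r=\mu^X(s)$ exceeds the lengths of its members. For $F\subseteq\omega$ let $\widehat F=\{\mu^X(s+i):i\in F\}$. The \emph{table} of a marked word $(w,F)$ over $\{0,\dots,s-1\}$ of size at most $n$ has the following entries:
\begin{enumerate}
\item[(i)] $f(\pi\circ X[s,w],\widehat F)$, for each $\pi\in(s)^j$;
\item[(ii)] $f(x,E\cup\widehat F)$, for each marked partition $(x,E)$ with $\max E<r$ and $|E|+|F|\leq n$.
\end{enumerate}
There are finitely many possible tables. By Theorem \ref{thm:words} there is a $W$ avoiding $C$ over $Z\oplus X$ such that on $O(W)$ the table depends only on $F$, and at most $K$ tables occur.

For a finite partition $x$ and $i<s$, let $\pi_x(i)=x(\mu^X(i))$ if $\mu^X(i)<|x|$, and $\pi_x(i)=0$ otherwise. Let $e(x,E)$ record $f(x,E)$ and, from each table that occurs, entry (i) for $\pi_x$ and entry (ii) for $(x,E)$. Missing entries are recorded as $0$. Then $e$ is an $N$-coloring, so some $\tau\in U$ reduces $e$ on $[t,\infty)$.

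Form $X'$ from $X[s,W]$ by merging the blocks with minimum below $|\tau|$ as $\tau$ does, and putting the blocks with minimum in $[|\tau|,r)$ into block $0$. Let $t'$ be the least element of $L(X')$ which is at least $r$. Then $X'$ avoids $C$ over $Z$, and $X'\uh t'$ extends $\tau$. To see that $(X',t',f)$ is an extension, let $(x,F)$ belong to $X'$ with pivot in $[t,t')$. The pivot is then less than $|\tau|$.

{\bf Case 1:} $\min F<r$. Let $E=F\cap[0,r)$. Then $(x,E)$ belongs to $\tau$. The value $f(x,F)$ is either $f(x,E)$, or entry (ii) for $(x,E)$ in a table determined by $F\setminus E$. So it is determined by $F$ and $e(x,E)$, and hence by $F$ and $x^*$.

{\bf Case 2:} $\min F\geq r$. Let $x_0=x\uh|\tau|$. Then $(x_0,\{|\tau|\})$ belongs to $\tau$, and $x_0^*=x^*$. By Lemma \ref{lem:instance}, $f(x,F)$ is entry (i) for $\pi_{x_0}$ in a table determined by $F$. So it is determined by $F$ and $e(x_0,\{|\tau|\})$, and hence by $F$ and $x^*$. This proves the claim.

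\smallskip
Let $t^+$ be the successor of $t$ in $L(X)$. A marked partition $(x,F)$ belonging to $X\uh t^+$ with pivot at least $t$ is determined by $x^*$. Hence $\{X\uh t^+\}$ is large, and we can always add a block to the stem.

Finally, let $\Phi$ be a functional, and let $U_{m,i}$ be the set of candidates $\tau$ with $\Phi^{Z\oplus\tau}(m)\downarrow=i$. If some $U_{m,1-C(m)}$ is large, apply the claim to it. Otherwise some $U_{m,C(m)}$ is not large, because largeness of $U_{m,i}$ is $\Sigma^0_1(Z\oplus X)$ and $C\not\leq_TZ\oplus X$. Let $e$ be a coloring which witnesses this, and pass to $(X,t,(f,e))$. For each $r\geq t$ in $L(p)$, the candidate $p\uh r$ reduces $e$ on $[t,\infty)$, so it is not in $U_{m,C(m)}$. In both cases $\Phi^{Z\oplus p}\neq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Choose dense open sets $D_m\subseteq(\omega)^k$ such that $c$ is continuous on $\bigcap_mD_m$. Given $m$ and a finite partition with $s\geq k$ blocks, we can extend it to a partition $\rho$ with $s$ blocks such that, for every $\pi\in(s)^k$, all extensions of $\pi\circ\rho$ in $(\omega)^k$ lie in $D_m$. This is done by treating the $\pi$ one at a time, as in \cite{pv}. Hence $(y)^k\subseteq\bigcap_mD_m$ for comeagerly many $y\in(\omega)^\omega$. By the usual finite extension argument, comeagerly many $y$ avoid $C$ over $Z$. Working inside a $y$ with both properties, we may assume that $c$ is continuous.

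Apply Lemma \ref{lem:step} with $j=k$ and $n=1$ to the coloring $(x,\{|x|\})\mapsto c(x^\smallfrown0^\omega)$, obtaining $p$. If $x_0,x_1\in(p)^k$ and $x_0^*=x_1^*$, then $(x_0\uh r)^\smallfrown0^\omega$ and $(x_1\uh r)^\smallfrown0^\omega$ have the same color for all large $r\in L(p)$. By continuity, $c(x_0)=c(x_1)$. Working inside $p$, we therefore have the case $j=k-1$ of the statement
\begin{equation}\label{eq:depend}
c(x)\text{ depends only on }\big(x\uh\mu^x(j),\ \{\mu^x(j),\dots,\mu^x(k-1)\}\big).
\end{equation}
If \eqref{eq:depend} holds for some $j\geq2$, then $c$ is given by a coloring of marked partitions with $n=k-j$. Inside a partition supplied by Lemma \ref{lem:step}, statement \eqref{eq:depend} holds for $j-1$. The case $j=1$ is the theorem, since $x\uh\mu^x(1)$ is a string of zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:catalan}]
We use the following results of \cite{cp} on colorings of $[\omega]^n$ and infinite sets on which at most $d$ colors occur. If $d\geq\kappa_n$, such a set can be chosen to avoid any $C\not\leq_TZ$ over $Z$. (This is also a special case of Theorem \ref{thm:words}.) If $d<\kappa_n$, there is a coloring for which every such set computes $\emptyset'$. For $Z$-computable colorings, avoidance is always possible if and only if $d\geq\kappa_{n-1}$.

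Let $n=k-1$. Given $c$, take $p$ from Theorem \ref{thm:reduction}. Then $c$ induces a coloring of the $n$-element subsets of $L(p)\setminus\{0\}$, which is $(Z\oplus p)$-computable if $c$ is $Z$-computable. When $d$ is at least the relevant threshold, choose an infinite subset $H$ with at most $d$ colors which avoids $C$ over $Z\oplus p$. Put the blocks of $p$ whose minima are not in $H$ into block $0$. The result is $d$-thin and avoids $C$ over $Z$.

Conversely, a coloring $f$ of $[\omega]^n$ gives the $f$-computable clopen coloring
\begin{equation}\label{eq:lift}
c_f(x)=f(L(x)\setminus\{0\}).
\end{equation}
If $p$ is $d$-thin for $c_f$, then $f$ has at most $d$ colors on $L(p)\setminus\{0\}$. So both lower bounds transfer.
\end{proof}

Since $\kappa_1=1$, this proves the assertions of Theorem \ref{thm:exact} about $k=2$.

\section{The Borel Dual Ramsey Theorem for $k\geq3$}
\label{sec:exact}

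\subsection{Finitely many blocks}

A coloring is \emph{effectively $\Delta^0_\alpha$} if each color class has an effectively $\Sigma^0_\alpha$ Borel code, as defined in \cite[Section 4]{dfsw}. We need two standard facts.

\begin{lem}\label{lem:codes}
Let $2\leq k<\omega$.
\begin{enumerate}
\item Every $J_\alpha$-computable clopen coloring of $(\omega)^k$ is effectively $\Delta^0_\alpha$.
\item If $c:(\omega)^k\to\ell$ is effectively $\Delta^0_\alpha$, then $J_\alpha$ computes $y\in(\omega)^\omega$ and $c_0:(<\omega)^{k-1}\to\ell$ with $c(x\circ y)=c_0(x^*)$ for all $x\in(\omega)^k$.
\end{enumerate}
\end{lem}

\begin{proof}
An open set enumerated by $J_\alpha$ is effectively $\Sigma^0_\alpha$. For successor $\alpha$ this is \cite[Proposition 4.2]{dfsw}. For limit $\alpha$, take the union over $m$ of the parts enumerated using only the first $m$ columns of $J_\alpha$. This gives (1).

For (2), effective transfinite recursion assigns to each effectively $\Sigma^0_\beta$ code an open set and a sequence of dense open sets, uniformly enumerated by $J_\beta$, such that the coded set agrees with the open set on the intersection of the sequence. At a union we take the union of the open sets and collect the dense sets. To complement, we replace the open set by its exterior, which the next jump enumerates, and add the union of the two to the dense sets. The open sets assigned to the color classes are disjoint and have dense union. From these data, the proof of \cite[Theorem 3.8]{dfsw} computes $y$ and $c_0$.
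\end{proof}

The next lemma is the dual of Jockusch's construction of prehomogeneous sets \cite{j72}.

\begin{lem}\label{lem:pre}
Let $k\geq3$, let $c:(<\omega)^{k-1}\to\ell$ be $Z$-computable, and let $P\gg Z'$. Then $P$ computes a $y\in(\omega)^\omega$ such that for $x\in(y)^k$, the value $c(x^*)$ depends only on $x\uh\mu^x(k-2)$.
\end{lem}

\begin{proof}
Let $y_{k-1}$ be the identity. Given $y_s$, color each word $w$ over $\{0,\dots,s-1\}$ by the list of the values $c(\pi\circ y_s[s,w])$ for $\pi\in(s)^{k-1}$. Take an infinite $W_s$ such that this coloring is constant on $O_1(W_s)$, and put $y_{s+1}=y_s[s,W_s]$. The $y_s$ converge to some $y\in(\omega)^\omega$ which agrees with $y_s$ below $\mu^{y_s}(s)$.

Let $x\in(y)^k$, say with $\mu^x(k-2)=\mu^y(s-1)$. By Lemma \ref{lem:instance}, $x^*=\pi\circ y_s[s,w]$ for some $w\in O_1(W_s)$. Both $s$ and $\pi$ are determined by $x\uh\mu^x(k-2)$, and hence so is $c(x^*)$.

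For effectiveness, note that $P$ computes a sequence with $P_0=Z'$ and $P_{i+1}\gg P_0\oplus\dots\oplus P_i$, since such sequences form a nonempty $\Pi^0_1(Z')$ class. Suppose we have an index for $(Z\oplus y_s)'$ relative to $P_i$. Then $P_{i+1}$ uniformly computes some $Q\gg(Z\oplus y_s)'$. Proposition \ref{prop:base}(2) now provides indices for $W_s$ and $(Z\oplus y_{s+1})'$ relative to $P_{i+1}$. Thus $y\leq_TP$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $3\leq k<\omega$, let $c:(<\omega)^{k-1}\to\ell$ be $Z$-computable, and suppose $C\not\leq_TZ^{(k-3)}$. Then the coloring $x\mapsto c(x^*)$ of $(\omega)^k$ has a homogeneous partition avoiding $C$ over $Z$.
\end{prop}

\begin{proof}
For $k=3$ this is Theorem \ref{thm:catalan}(3). Let $k\geq4$, and choose $P\gg Z'$ with $C\not\leq_TP^{(k-4)}$. For $k=4$ this is possible by the cone avoidance basis theorem, and for $k\geq5$ by the low basis theorem. Inside the partition $y\leq_TP$ of Lemma \ref{lem:pre}, the color of $x$ is $c_1(x\uh\mu^x(k-2))$ for a $P$-computable $c_1:(<\omega)^{k-2}\to\ell$. By induction, the coloring $x\mapsto c_1(x^*)$ of $(\omega)^{k-1}$ has a homogeneous partition $q$ avoiding $C$ over $P$. Then $q\circ y$ is as required.
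\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(2)]
Lemma \ref{lem:codes}(2) and Proposition \ref{prop:upper} show that every encoded set is computable from $D=J_\alpha^{(k-3)}$.

For the converse we argue as in \cite{j72} and \cite{dfsw}. Since $D$ is an iterated jump of $\emptyset$, there is an increasing $g\leq_TD$ such that every function dominating $g$ computes $D$ (see \cite{j68} and \cite[Exercise 16-98]{rogers}). For $a<b$, let $f_0(a,b)=1$ if $b>g(a)$, and $f_0(a,b)=0$ otherwise. By $k-3$ applications of the limit lemma, $f_0$ is the iterated limit of a $J_\alpha$-computable $f:[\omega]^{k-1}\to2$. The coloring $c_f$ of \eqref{eq:lift} is effectively $\Delta^0_\alpha$ by Lemma \ref{lem:codes}(1). If $p$ is homogeneous for $c_f$, then $L(p)\setminus\{0\}$ is homogeneous for $f$, and so for $f_0$, necessarily with color $1$. Hence $m\mapsto\mu^p(m+2)$ dominates $g$, and $D\leq_Tp$.
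\end{proof}

\subsection{Infinitely many blocks and arbitrary Borel colorings}

Solovay \cite{solovay} proved that if every infinite set has a subset computing $C$, then $C$ is hyperarithmetic. Every infinite partition has coarsenings of arbitrarily high degree, so the dual statement has to take a different form.

\begin{prop}\label{prop:solovay}
If $C$ is not hyperarithmetic, then there is a $y\in(\omega)^\omega$ such that every $q\in(y)^\omega$ has an infinite coarsening which does not compute $C$.
\end{prop}

\begin{proof}
An \emph{$s$-coarsening} is an infinite coarsening which keeps the first $s$ blocks separate. For $\pi\in(s)^m$ and $Y\in(\omega)^\omega$, let $Y^\pi$ result from merging the first $s$ blocks of $Y$ according to $\pi$. Say that $Y$ \emph{settles} $(\pi,e)$ if no two $m$-coarsenings of $Y^\pi$ give conflicting computations of $\Phi_e$. This is an arithmetic property of $Y$. It implies that $\Phi_e^p\leq_TY$ whenever $p$ is such a coarsening and $\Phi_e^p$ is total.

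We build successively coarser partitions, starting from the identity, in none of which $C$ is hyperarithmetic. At stage $s\geq1$, consider in turn each partition $\pi$ of $s$ and each $e\leq s$. If some $s$-coarsening of the current partition settles $(\pi,e)$, pass to one in which $C$ is not hyperarithmetic. This is possible by Kreisel's basis theorem (see \cite[Chapter III]{sacks}): if $C\notin\Delta^1_1(Z)$, then each nonempty $\Sigma^1_1(Z)$ class has a member $Y$ with $C\notin\Delta^1_1(Z\oplus Y)$. Let $y$ be the limit.

Given $q\in(y)^\omega$, we build $p\in(q)^\omega$ by finite extensions, adding a block at each step. When we treat $\Phi_e$, we may assume that the current segment $\tau$ has length $\mu^y(s)\in L(q)$ for some $s>e$. Write $\tau=\pi\circ(y\uh|\tau|)$ with $\pi\in(s)^m$. If two coarsenings of $q$ extending $\tau$ give conflicting computations, extend $\tau$ so as to disagree with $C$.

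Otherwise, note that the finest coarsening of $q$ extending $\tau$ equals $Y^\pi$ for some $s$-coarsening $Y$ of $y$, and this $Y$ settles $(\pi,e)$. So at stage $s$ we passed to some $Y'$ settling $(\pi,e)$. The final $p$ is an $m$-coarsening of $(Y')^\pi$. Hence $\Phi_e^p$ is partial or computable from $Y'$, and it is not $C$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:exact}]
Suppose $C$ is not hyperarithmetic, and take $y$ from Proposition \ref{prop:solovay}. Any Borel coloring of $(\omega)^k$ with $k\leq\omega$ has a homogeneous $q\in(y)^\omega$, and all infinite coarsenings of $q$ are homogeneous. So the coloring does not encode $C$.

Suppose $C$ is hyperarithmetic. For $3\leq k<\omega$, it is encoded by a Borel coloring by part (2). There is also a computable clopen $f:[\omega]^\omega\to2$ all of whose infinite homogeneous sets compute $C$ (see \cite{clote}). Formula \eqref{eq:lift} turns $f$ into a computable clopen coloring of $(\omega)^\omega$ which encodes $C$.
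\end{proof}

\section{Strong reductions for $k=2$}
\label{sec:two}

A sequence $(G_a)_{a\in\omega}$ of finite sets determines the clopen coloring of $(\omega)^2$ given by
\begin{equation}\label{eq:parity}
c(x)=|x^{-1}(1)\cap G_{\mu^x(1)}|\bmod2.
\end{equation}
Say that $p\in(\omega)^\omega$ \emph{fails at} $a>0$ if it has blocks $B,B'$ with $a=\min B<\min B'$ and $|B'\cap G_a|$ odd. Such a $p$ is not homogeneous, because the coarsenings with second blocks $B$ and $B\cup B'$ have different colors.

\begin{lem}\label{lem:parity}
Let $X\subseteq\omega$ be infinite, let $\Psi:[X]^\omega\to(\omega)^\omega$ be continuous, and let $\ell\geq1$ and $a_0\in\omega$. There are finite sets $G_a$, $a>a_0$, such that every $f:X\to\ell$ has an infinite homogeneous set $H$ for which $\Psi(H)$ fails at some $a>a_0$.
\end{lem}

\begin{proof}
For finite $E\subseteq X$ and $m\in\omega$, the map $H\mapsto\Psi(E\cup H)\uh m$ is continuous with finite range. By the Galvin--Prikry theorem \cite{gp} and a diagonal intersection, shrink $X$ so that for every finite $E\subseteq X$ the pointwise limit
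\[
\Psi(E)=\lim_{H\in[X]^\omega,\ \min H\to\infty}\Psi(E\cup H)
\]
exists. It is a partition of $\omega$, possibly with finitely many blocks. As $n\to\infty$ in $X$, we have $\Psi(E\cup\{n\})\to\Psi(E)$, and $\Psi(H\cap[0,n))\to\Psi(H)$ for infinite $H$. Shrink $X$ again so that, for each $E$, the set of $n\in X$ for which $\Psi(E\cup\{n\})$ has more blocks than $\Psi(E)$ is finite or cofinite in $X$.

We define the $G_a$ in rounds. Suppose that before round $t$ they are defined exactly for $a_0<a\leq b$. Call a finite $E\subseteq X$ \emph{active} if
\begin{enumerate}
\item[(a)] $\Psi(E)$ has at least $\ell$ block minima above $b$, and
\item[(b)] for each $m$ and almost all $n\in X$, $\Psi(E\cup\{n\})$ has a block minimum above $m$.
\end{enumerate}

\begin{claim}
Every infinite $Y\subseteq X$ has an active subset.
\end{claim}

Long initial segments of $Y$ satisfy (a). If $E$ satisfies (a) but not (b), then $\Psi(E)$ has finitely many blocks. Moreover, for almost all $n$, the set $E\cup\{n\}$ satisfies (a) and $\Psi(E\cup\{n\})$ has no more blocks than $\Psi(E)$. If $Y$ had no active subset, we could iterate this to get an infinite $H\subseteq Y$ for which $\Psi(H)$ has finitely many blocks. This contradiction proves the claim.

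\smallskip
List all tuples $(E_1,\dots,E_h)$, $1\leq h\leq\ell$, of active subsets of $X\cap[t,\infty)$, each infinitely often. Treat the entries in order. By (a), choose distinct $a_1,\dots,a_h>b$ with $a_i\in L(\Psi(E_i))$. Then choose $n\in X$, larger than all earlier choices, such that for each $i$ the partition $\Psi(E_i\cup\{n\})$ has $a_i$ as a block minimum, and has a block $B_i'$ whose minimum exceeds $a_i$ and the minima of all blocks chosen for earlier entries. Attach $B_i'$ to $a_i$.

For every $f:X\to\ell$, some entry has a homogeneous set $E_i\cup\{n\}$. Indeed, take an entry with one active set from each infinite color class, whose $n$ lies beyond the finite classes. By compactness, finitely many entries suffice for all $f$. Keep only these, and let $D$ exceed the minima of their attached blocks. The blocks attached to a given $a$ have distinct minima, so their traces on $[0,D)$ are linearly independent over $\mathbb F_2$. Choose $G_a\subseteq[0,D)$ meeting each of them in an odd number of points. Put $G_a=\emptyset$ for the remaining $a>b$ below the largest one used. This ends round $t$.

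Given $f$, choose $t$ beyond its finite color classes. Round $t$ supplies a homogeneous set $E_i\cup\{n\}$ whose color class is infinite. Adding a late enough tail of that class gives a homogeneous $H$ with $\Psi(H)\uh D=\Psi(E_i\cup\{n\})\uh D$. Then $\Psi(H)$ fails at $a_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weihrauch}]
Let $\mathcal Z$ be the set of arrays $z=(G_{a,s})_{a,s\in\omega}$ of finite sets in which each column $(G_{a,s})_s$ is eventually constant. Give the countable set of possible columns the discrete topology, and give $\mathcal Z$ the product topology, which is Polish. Let $c_z$ be the coloring \eqref{eq:parity} for the limits of the columns. A $\Delta^0_2$ code for $c_z$ is uniformly computable from $z$. So a Weihrauch reduction would give colorings $f_z:\omega\to\ell$, depending on $z$ in a Borel way, and a functional $\Psi$ such that $\Psi^{z\oplus H}$ is homogeneous for $c_z$ whenever $H$ is infinite and homogeneous for $f_z$.

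By the Baire category theorem there are $N$ and a nonempty open set $V\subseteq\mathcal Z$, obtained by fixing the columns $a\leq a_0$, such that comeagerly many $z\in V$ have the following property:
\begin{equation}\label{eq:infinite}
\text{each color that $f_z$ takes above $N$ is taken infinitely often.}
\end{equation}
Fix $z_0\in V$ and an infinite set $X\subseteq(N,\infty)$ homogeneous for $f_{z_0}$. Apply Lemma \ref{lem:parity} to the map $H\mapsto\Psi^{z_0\oplus H}$. For each $f:X\to\ell$, the resulting failure is witnessed by one set $G_a$, a finite part of $z_0$, and a nonempty finite initial segment of $H$. By compactness, finitely many witnesses serve for all $f$.

Consider the $z\in V$ which agree with $z_0$ on the finite parts used, and whose $a$th column has limit $G_a$ for the finitely many $a>a_0$ used. They form a nonempty open set, so one of them satisfies \eqref{eq:infinite}. For this $z$, one of the witnessing initial segments is homogeneous for $f_z$. By \eqref{eq:infinite} it extends, using only numbers beyond the use of the computation, to an infinite homogeneous set $H$. Then $\Psi^{z\oplus H}$ is not homogeneous for $c_z$, a contradiction.

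The reduction $\mathsf{D}^n_2\leq_{\mathrm{sW}}\Delta^0_n$-$\DRT^2_2$ is contained in \cite[Theorem 1.4]{dfsw}.
\end{proof}

\section{Open Questions}
\label{sec:open}

Theorem \ref{thm:catalan} says when $d$-thin partitions can be made to compute a noncomputable set, but it does not always say which sets. If $d<2^{k-2}$, then Borel colorings code exactly the hyperarithmetic sets, by the colorings of \cite{cp} and Proposition \ref{prop:solovay}. In the range $2^{k-2}\leq d<\kappa_{k-1}$, Ramsey's Theorem for $(k-1)$-tuples codes only arithmetic sets \cite{cp}. The same would follow for the dual theorem from a positive answer to the next question.

\begin{question}
Does Theorem \ref{thm:reduction} hold with arithmetic reducibility in place of Turing reducibility?
\end{question}

The proof of Theorem \ref{thm:weihrauch} rules out only a single uniform application of the pigeonhole principle.

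\begin{question}
Does every $\omega$-model of $\mathsf{RCA}_0+\mathsf{D}^n_2$ satisfy $\Delta^0_n$-$\DRT^2_2$?
\end{question}

\end{document}
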